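# Singular vectors, semisimplicity and Gram determinants for Birman–Wenzl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of Rui and Si on Birman–Wenzl algebras: the criterion for semisimplicity over an arbitrary field, including loop value zero, and the recursion for the Gram determinants of cell modules. The criterion is reduced to deciding when 1 is an eigenvalue of one element of the Hecke algebra. Its proof needs no Gram determinants, Markov trace, generic parameters or computer calculation.

## 1. Introduction

Birman and Wenzl [BW] and, independently, Murakami [Mu] defined the algebras $\mathscr B_n$ as the quotients of braid group algebras that govern Kauffman's link polynomial. Their ground ring is $R=\mathbb Z[r^{\pm1},q^{\pm1},\omega^{-1}]$, where $\omega=q-q^{-1}$.

**Definition 1.1.** The $R$-algebra $\mathscr B_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and
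$$(T_i-q)(T_i+q^{-1})(T_i-r^{-1})=0,\qquad E_iT_i=T_iE_i=r^{-1}E_i,\qquad E_iT_j^{\pm1}E_i=r^{\pm1}E_i\quad(|i-j|=1),$$
where $E_i=1-\omega^{-1}(T_i-T_i^{-1})$.

We keep the name $\mathscr B_n$ after specializing to a field in which $q,r,\omega$ are nonzero. Setting every $E_i=0$ gives the Hecke algebra $\mathscr H_n$. The loop value $\delta=1+\omega^{-1}(r-r^{-1})$ vanishes exactly when $r\in\{q^{-1},-q\}$.

Wenzl [W] found sufficient conditions for $\mathscr B_n$ to be semisimple. Rui and Si [RS1] computed the Gram determinants of all cell modules from an orthogonal basis. They then obtained the exact criterion by following the cancellations in their recursion, with computer assistance when $\delta=0$. Goodman and Wenzl [GW] recently gave a proof without determinants. It combines the Jones basic construction with cellularity and takes the formula for the weights of the Markov trace as input. Their axioms require $\delta\ne0$.

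Our proof of the criterion (Theorem 4.2) stays over the given field and covers all parameters. It quotes only the tangle basis of $\mathscr B_n$ and the classical theory of semisimple Hecke algebras. The plan is to reduce to diagrams with one arc, as was done for Brauer algebras in [HW, DWH, R]. Rui and Si observed that those arguments do not carry over, because $\mathscr H_n$ is not a subalgebra of $\mathscr B_n$. Our new step, Proposition 3.4, removes this obstacle: it describes all maps from an $\mathscr H_n$-module to the one-arc module by a single equation. The resulting condition on two boxes was previously deduced from the Gram determinants in [RS2]. Levaillant and Wales [LW] obtained it directly for the Lawrence–Krammer representation.

We also reprove the determinant recursion (Theorem 5.9). Bending one strand turns the step that adds a box into the step that removes it, so evaluating one closed diagram in two ways relates their constants. Such theta diagrams are familiar from Temperley–Lieb theory; see [FP].

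Section 2 collects the background. Singular vectors are studied in Section 3, and the criterion is proved in Section 4. Section 5 treats the determinants.

## 2. Tangle bases for $\mathscr B_n$

In this section the ground ring is $R$ or a field as above. Modules are right modules unless we say otherwise.

For $m\equiv n\pmod 2$, let $\mathscr T(m,n)$ be spanned by the tangle diagrams with $m$ upper and $n$ lower endpoints, modulo regular isotopy and Kauffman's relations. These say that $T_i-T_i^{-1}=\omega(1-E_i)$ locally, that a curl equals $r^{\pm1}$, and that a loop equals $\delta$. The product $xy$ places $x$ above $y$, and $x\otimes1$ adds a vertical strand on the right. Turning a tangle over about a horizontal axis gives an anti-involution $*$ fixing each $T_i$. *Bending* the last lower endpoint up gives an isomorphism $\mathscr T(m,n)\cong\mathscr T(m+1,n-1)$.

Let $C_k\in\mathscr T(n-2,n)$ be the crossingless diagram whose only arc joins the lower points $k$ and $k+1$. Then $E_k=C_k^*C_k$, $C_kC_{k+1}^*=1$, and
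$$C_kT_k=r^{-1}C_k,\qquad C_kT_{k-1}C_k^*=r,\qquad C_kT_{k+1}T_k=C_{k+1},\qquad C_{k+1}T_kT_{k+1}=C_k.\tag{2.1}$$

A diagram is *reduced* if it has no closed components or self-crossings and any two strands cross at most once. For $0\le j\le\max(m,n)$ with $j\equiv n \pmod 2$, let $I_j\subseteq\mathscr T(m,n)$ be the span of $\mathscr T(m,j)\mathscr T(j,n)$. Put $I_j=0$ for $j<0$.

**Theorem 2.2** ([MW, X]). *We have $\mathscr T(n,n)\cong\mathscr B_n$ and $\mathscr B_n/I_{n-2}\cong\mathscr H_n$. Choose one reduced diagram for each pairing of the $m+n$ endpoints. These diagrams form a basis of $\mathscr T(m,n)$, and those with at most $j$ through strands span $I_j$.*

The case $m\neq n$ follows from the case $m=n$ by bending and adding arcs. The choice of diagrams is immaterial, since two reduced diagrams for the same pairing differ by terms with fewer crossings.

Put $W(m,n)=\mathscr T(m,n)/I_{m-2}$. This is an $(\mathscr H_m,\mathscr B_n)$-bimodule, and each element of $\mathscr T(n,k)$ maps it to $W(m,k)$. It is zero for $n<m$, and $W(m,m)=\mathscr H_m$. As a left $\mathscr H_m$-module it is free on the set $D(m,n)$ of chosen diagrams with $m$ mutually non-crossing through strands.

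**Lemma 2.3.** *For $n\geq1$ there is an exact sequence of $\mathscr B_{n-1}$-modules*
$$0\to W(m-1,n-1)^{\oplus m}\to W(m,n)\to W(m+1,n-1)\to0 .$$

*Proof.* The first map is $(x_1,\dots,x_m)\mapsto\sum_iT_iT_{i+1}\cdots T_{m-1}(x_i\otimes1)$. It takes a basis bijectively to the basis diagrams whose last lower point lies on a through strand. The second map is bending. It kills those diagrams and takes the remaining ones bijectively to a basis. ∎

Define $L_1=r$ and $L_{k+1}=T_kL_kT_k$. In $\mathscr H_n$ we have $T_k^2=1+\omega T_k$, and so by induction
$$L_k=r\Big(1+\omega\sum_{i=1}^{k-1}T_i\cdots T_{k-2}T_{k-1}T_{k-2}\cdots T_i\Big)\quad\text{in }\mathscr H_n.\tag{2.4}$$
The box $(i,j)$ of a Young diagram has *content* $\operatorname{ct}(i,j)=j-i$. We write $o(q^2)$ for the multiplicative order of $q^2$.

**Theorem 2.5** (see [Ma, Chapter 3]). *Over a field, $\mathscr H_n$ is semisimple if and only if $o(q^2)>n$. It is then split, with simple modules $S^\nu$ for $\nu\vdash n$, and the following hold.*

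(a) *The restriction of $S^\nu$ to $\mathscr H_{n-1}$ is the sum of the $S^\mu$ with $\mu$ obtained by removing one box from $\nu$.*

(b) *$S^\nu$ has a basis indexed by the standard tableaux, on which $L_k$ acts by $rq^{2\operatorname{ct}}$, using the box containing $k$.*

(c) *$T_k$ acts on a basis vector by $q$ if $k,k+1$ share a row, and by $-q^{-1}$ if they share a column. Otherwise it preserves the plane spanned by this vector and the one with $k,k+1$ interchanged. If $L_k=\operatorname{diag}(c,c')$ on this plane, then $T_k$ has determinant $-1$ and diagonal entries $\omega c'/(c'-c)$ and $\omega c/(c-c')$.*

## 3. Singular vectors for $\mathscr B_n$

Throughout this section and the next we work over an arbitrary field $F$.

**Definition 3.1.** For $m<n$, put
$$\operatorname{Rad}(m,n)=\{x\in W(m,n)\mid x\,\mathscr T(n,m)=0\},\qquad \operatorname{Sing}(m,n)=\{x\in W(m,n)\mid x\,\mathscr T(n,n-2)=0\}.$$

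We have $\mathscr T(n,n-2)=\mathscr B_nC_{n-1}^*$, and adding a lower arc is injective on each $W(m,k)$. So $x$ lies in $\operatorname{Sing}(m,n)$ exactly when $x\mathscr B_nE_{n-1}=0$. In other words, $\operatorname{Sing}(m,n)$ is the largest submodule of $W(m,n)$ on which $\mathscr B_n$ acts through $\mathscr H_n$.

The next two lemmas adapt standard arguments for Brauer algebras [HW, DWH, KX].

**Lemma 3.2.** *If $o(q^2)>n$, the following are equivalent.*

(a) *$\mathscr B_n$ is semisimple.*

(b) *$\operatorname{Rad}(m,n)=0$ for all $m<n$.*

(c) *$\operatorname{Sing}(m,k)=0$ whenever $m<k\le n$ and $k\equiv n\pmod 2$.*

*When they hold, $\mathscr B_n$ is split.*

*Proof.* The map $(h_{ab})\mapsto\sum_{a,b\in D(m,n)}a^*h_{ab}b$ identifies the layer $I_m/I_{m-2}$ of $\mathscr B_n$ with the square matrices over $\mathscr H_m$, multiplied by the rule $X\cdot Y=X\Gamma Y$, where $\Gamma=(ab^*)$. The row vectors killed by $\Gamma$ form $\operatorname{Rad}(m,n)$. If (b) holds, each $\Gamma$ is invertible and each layer is a matrix algebra over $\mathscr H_m$, so $\mathscr B_n$ is split semisimple. If (b) fails, some layer has no identity element, so (a) fails.

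Given $0\ne x\in\operatorname{Rad}(m,n)$, take the least $k$ with $x\mathscr T(n,k)\ne0$. Then $m<k\le n$ and $x\mathscr T(n,k)\subseteq\operatorname{Sing}(m,k)$. Conversely, $\operatorname{Sing}(m,k)$ is killed by $\mathscr T(k,m)=I_{k-2}$, so adding $(n-k)/2$ lower arcs embeds it in $\operatorname{Rad}(m,n)$. ∎

**Lemma 3.3.** *If $\operatorname{Sing}(m,n)\ne0$, then $\operatorname{Sing}(k-2,k)\ne0$ for some $k$ with $2\le k\le n$.*

*Proof.* Suppose $n>m+2$. The algebra $\mathscr B_{n-1}$ acts on $\operatorname{Sing}(m,n)$ through $\mathscr H_{n-1}$. By Lemma 2.3, one of $\operatorname{Sing}(m\pm1,n-1)$ is nonzero. Now use induction on $n$. ∎

We are left with one arc. Fix $n\ge2$ and write $A=\mathscr H_{n-2}$, $W=W(n-2,n)$ and $C=C_{n-1}$. For a pair $p=\{i<j\}\subseteq\{1,\dots,n\}$ put
$$t_p=(T_{n-2}\cdots T_i)(T_{n-1}\cdots T_j),\qquad w_p=Ct_p=C_{j-1}T_{j-2}\cdots T_i .$$
Here the indices descend and empty products are 1. The diagram $w_p$ is reduced and its arc joins $i$ to $j$. Thus every $x\in W$ is uniquely $\sum_p\xi_p(x)w_p$ with $\xi_p(x)\in A$. Let $\xi=\xi_{\{n-1,n\}}$ be the coefficient of $C$.

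**Proposition 3.4.** *Let $N$ be an $\mathscr H_n$-module. Then $\psi\mapsto\xi\circ\psi$ is a bijection from $\operatorname{Hom}_{\mathscr B_n}(N,W)$ onto the set of $A$-module maps $\eta:N\to A$ satisfying*
$$\eta(vL_{n-1})=\eta(vT_{n-1}^{-1})\qquad\text{for all }v\in N.\tag{3.5}$$

*Proof.* Let $s_k$ be the transposition $(k,k+1)$. The braid relations give:

(i) if $k,k+1\notin p$, then $t_pT_k=T_{k'}t_p$ for some $k'\le n-3$;

(ii) if $k\notin p$ and $k+1\in p$, then $t_pT_k=t_{ps_k}$.

The subspace $AC_k=Aw_{\{k,k+1\}}$ is stable under $T_k$ and contains $WE_k$, so $T_k^2$ acts as $1+\omega T_k$ modulo this subspace. Therefore
$$\begin{aligned}&\xi_p(xT_k)=\xi_p(x)T_{k'}&&\text{in case (i)},\\ &\xi_p(xT_k)=\xi_{ps_k}(x),\qquad \xi_{ps_k}(xT_k)=\xi_p(x)+\omega\,\xi_{ps_k}(x)&&\text{in case (ii)}.\end{aligned}\tag{3.6}$$
These rules give every coefficient of $xT_k$ except that of $C_k$. They show that $\xi$ commutes with $T_1,\dots,T_{n-3}$, and that $\xi_p(x)=\xi(xt_p^*)$. Hence any homomorphism $\psi$ has the form
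$$\psi(v)=\sum_p\eta(vt_p^*)\,w_p,\tag{3.7}$$
where $\eta=\xi\circ\psi$ is $A$-linear.

Now take any $A$-linear $\eta$ and define $\psi$ by (3.7). We must show that $\psi$ commutes with all $T_k$ if and only if (3.5) holds. By (i), (ii) and the quadratic relation on $N$, the functions $v\mapsto\eta(vt_p^*)$ also obey (3.6). Thus
$$\psi(vT_k)=\psi(v)T_k+a_k(v)C_k\qquad\text{for some }a_k(v)\in A .$$

*The last generator.* We have $a_{n-1}=0$ if and only if $\psi$ commutes with $T_{n-1}^{-1}$, and only the coefficient of $C$ is in question. This coefficient in $CT_{n-1}^{-1}$ is $r$. Since $T_{n-1}^{-1}=T_{n-1}-\omega+\omega C^*C$, the coefficient in $w_{\{i,n\}}T_{n-1}^{-1}$, for $i\le n-2$, is
$$\omega\, CT_{n-2}\cdots T_iC^*=r\omega\,T_{n-3}\cdots T_i .$$
For the other $w_p$ it is zero, by (i) and (ii). So (2.4) gives
$$\xi\big(\psi(v)T_{n-1}^{-1}\big)=r\,\eta(v)+r\omega\sum_{i=1}^{n-2}\eta(vT_i\cdots T_{n-2})\,T_{n-3}\cdots T_i=\eta(vL_{n-1}).$$
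Hence $a_{n-1}=0$ is equivalent to (3.5).

*The other generators.* Suppose $a_{k+1}=0$. Apply $\psi$ to $vT_kT_{k+1}T_k=vT_{k+1}T_kT_{k+1}$ and use $C_kT_{k+1}T_k=C_{k+1}$. After cancelling the terms in $\psi(v)$ we get
$$a_k(v)\,C_{k+1}+a_k(vT_kT_{k+1})\,C_k=a_k(vT_{k+1})\,C_kT_{k+1}.$$
The three diagrams are reduced and have different arcs, so they are independent over $A$. Thus $a_k=0$. By descending induction, $a_{n-1}=0$ forces every $a_k$ to vanish. ∎

**Definition 3.8.** For $\nu\vdash n$, define $Z(\nu)\subseteq F$ as follows. For each partition $\lambda\subset\nu$ of $n-2$, let $s$ be the sum of the contents of the two boxes of $\nu/\lambda$. Include $q^{-s}$ unless these boxes share a column, and include $-q^{-s}$ unless they share a row. Put $Z_n=\bigcup_{\nu\vdash n}Z(\nu)$.

**Corollary 3.9.** *Assume $o(q^2)>n\geq 2$.*

(a) *For $\nu\vdash n$, the module $S^\nu$ embeds in $W(n-2,n)$ if and only if $r\in Z(\nu)$.*

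(b) *If $r\notin Z_2\cup\dots\cup Z_n$, then $\mathscr B_n$ is split semisimple.*

(c) *If $r\in Z_k$ for some $k\le n$ with $k\equiv n\pmod 2$, then $\mathscr B_n$ is not semisimple.*

*Proof.* Equation (3.5) says that $\eta$ vanishes on the $A$-submodule $S^\nu(T_{n-1}L_{n-1}-1)$. As $A$ is semisimple, a nonzero $\eta$ exists exactly when 1 is an eigenvalue of $T_{n-1}L_{n-1}$ on $S^\nu$. By Theorem 2.5, this element acts by $rq^s$ when $n-1,n$ share a row and by $-rq^s$ when they share a column. On each remaining plane it has trace 0 and determinant $-r^2q^{2s}$, so its eigenvalues are $\pm rq^s$. This proves (a). Parts (b) and (c) follow from Lemmas 3.2 and 3.3. ∎

## 4. Semisimplicity of $\mathscr B_n$ over a field

In this section we make Corollary 3.9 explicit. Put
$$\mathcal S_n=\bigcup_{k=3}^n\{q^{3-2k},\ \pm q^{3-k},\ -q^{2k-3},\ \pm q^{k-3}\},$$
which is empty for $n\le2$. Note that $Z_2=\{q^{-1},-q\}$. Replacing $q$ by $-q^{-1}$ leaves $\mathscr B_n$, $o(q^2)$, $\mathcal S_n$ and $Z_n$ unchanged, and replaces $Z(\nu)$ by the set for the transposed partition. We call this *the symmetry*.

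**Lemma 4.1.** *$Z_n\subseteq\mathcal S_n\cup Z_2$ for all $n\ge2$.*

*Proof.* Let $\nu/\lambda$ and $s$ be as in Definition 3.8. If the boxes share neither a row nor a column, both are addable to $\lambda$. Then $s\le\lambda_1+(\lambda_2-1)\le n-3$, and transposing gives $s\ge3-n$. So $\pm q^{-s}\in\mathcal S_n$.

By the symmetry it remains to treat boxes $(i,j-1),(i,j)$ in one row. Here $j\ge2$, $ij\le n$ and $s=2(j-i)-1$. If $j>i$, then $-s=3-2k$ with $2\le k=j-i+1\le n$. If $j\le i$, then $0<-s\le2i-3\le n-3$. ∎

**Theorem 4.2** (Rui–Si). *Let $F$ be any field in which $q$, $r$ and $q-q^{-1}$ are nonzero.*

(a) *For $r\notin\{q^{-1},-q\}$, the algebra $\mathscr B_n$ is semisimple exactly when $o(q^2)>n$ and $r\notin\mathcal S_n$.*

(b) *For $r\in\{q^{-1},-q\}$, it is semisimple in exactly the following cases:*

- $n=1$;
- $n=3$, $o(q^2)>3$ *and* $q^4+1\ne0$;
- $n=5$, $o(q^2)>5$, $q^6+1\ne0$, $q^8+1\ne0$ *and* $\operatorname{char}F\ne2$.

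*Proof.* We have $\mathscr B_1=F$, and $\mathscr H_n$ is a quotient of $\mathscr B_n$. So we may assume $o(q^2)>n\ge2$.

(a) If $r\notin\mathcal S_n$, apply Lemma 4.1 and Corollary 3.9(b). Now let $r\in\mathcal S_n$. By the symmetry we may take $r\in\{q^{3-2k},\pm q^{3-k}\}$ with $3\le k\le n$. The following shapes $\nu/\lambda$ put $r$ in $Z_k$ and in $Z_{k+1}$.

| $r$ | $\nu\vdash k$ | $\nu\vdash k+1$ |
|---|---|---|
| $q^{3-2k}$ | $(k)/(k-2)$ | $(k,1)/(k-2,1)$ |
| $\pm q^{3-k}$ | $(k-1,1)/(k-2)$ | $(k-2,2,1)/(k-3,1,1)$, for $k\ge4$ |

For $k=4$ the last shape gives only $-q^{-1}$, which suffices because $r\ne q^{-1}$. Thus Corollary 3.9(c) applies, except when $k=3$, $r=\pm1$ and $n$ is even.

In that case take $0\ne x\in\operatorname{Sing}(1,3)$ and bend its upper endpoint down to get a nonzero element of $\mathscr T(0,4)$. Its product with any element of $\mathscr T(4,0)$ is the closure of an element of $x\mathscr T(3,1)=0$. So $\operatorname{Rad}(0,4)\ne0$, and condition (c) of Lemma 3.2 fails for every even $n\ge4$.

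(b) By the symmetry we may take $r=q^{-1}$. Then $r\in Z_2$, and the shape $(4,2,1)/(3,2)$ shows that $r\in Z_7$. Corollary 3.9(c) leaves only $n=3$ and $n=5$. From Definition 3.8,
$$Z_3=\{q^{-3},\pm1,-q^3\},\qquad Z_5=Z_3\cup\{q^{-7},\,q^{-5},\,q,\,\pm q^{-2},\,\pm q^2,\,-q^{-1},\,-q^5,\,-q^7\}.$$
By Lemma 3.2 and Corollary 3.9(a), $\mathscr B_3$ is semisimple if and only if $q^{-1}\notin Z_3$, that is, $q^4+1\ne0$.

Let $n=5$. Since $o(q^2)>5$, only the last three listed elements of $Z_5$ can equal $q^{-1}$. So the stated conditions mean that $r\notin Z_5$, and they are necessary.

Assume they hold. Then $\operatorname{Sing}(1,3)=\operatorname{Sing}(3,5)=0$, and it remains to rule out an embedding $S^\nu\subseteq W(1,5)$ with $\nu\vdash5$. Every such $\nu$ contains a partition $\mu\vdash4$ other than $(3,1)$. By Lemma 2.3, $S^\mu$ would embed in $W(0,4)$ or in $W(2,4)$. The first is impossible, because $W(0,4)\cong W(1,3)$ over $\mathscr B_3$ and $\operatorname{Sing}(1,3)=0$. The second requires
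$$r\in Z(\mu)\subseteq\{q^{-5},\,\pm q,\,-q^{-1},\,-q^3,\,-q^5\}\subseteq Z_5\cup\{-q\}.$$
This is also impossible, since $r\notin Z_5$ and $q^2\ne-1$. ∎

## 5. Gram determinants for the cell modules of $\mathscr B_n$

In this section we define the determinants over $R$ and compute them over $K=\mathbb Q(q,r)$.

Put $[k]=1+q^2+\dots+q^{2k-2}$ and $[\lambda]!=\prod_i[1][2]\cdots[\lambda_i]$. For $\lambda\vdash m=n-2f$, let $X_\lambda=\sum_w q^{l(w)}T_w\in\mathscr B_m$, summed over the Young subgroup of $\lambda$. Let $J\subseteq\mathscr H_m$ be the ideal generated by the $X_\mu$ with $\mu$ strictly dominating $\lambda$. The cell module $\Delta_n(\lambda)=\Delta(f,\lambda)$ is the image of $X_\lambda\mathscr T(m,n)$ in $W(m,n)/JW(m,n)$. It is isomorphic to $S^\lambda\otimes_{\mathscr H_m}W(m,n)$, and its invariant form is defined by $xy^*\equiv\langle x,y\rangle X_\lambda\pmod J$.

Call two partitions *adjacent* if they differ by one box. Let $\beta\vdash b$ arise from $\alpha$ by adding a box in row $k$, and let $a=\beta_1+\dots+\beta_k$. Define
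$$u_{\beta\alpha}=\sum_{j=a-\beta_k+1}^{a}q^{a-j}\,T_jT_{j+1}\cdots T_{b-1}\in\mathscr T(b,b),\qquad u_{\alpha\beta}=C_bT_{b-1}\cdots T_a\in\mathscr T(b-1,b+1).\tag{5.1}$$
With $U=X_\beta T_a\cdots T_{b-1}$, splitting $X_\beta$ into cosets and using the braid relations gives
$$u_{\beta\alpha}(X_\alpha\otimes1)=U,\qquad u_{\alpha\beta}(X_\beta\otimes1)=C_b(U^*\otimes1).\tag{5.2}$$

An *up-down tableau* of shape $\lambda$ is a sequence $\mathfrak t=(\varnothing=\mathfrak t_0,\dots,\mathfrak t_n=\lambda)$ of successively adjacent partitions. Let $\hat{\mathfrak t}$ omit the last term. Starting from $1\in\mathscr T(0,0)$, define
$$\mathfrak m_{\mathfrak t}=u_{\lambda\mu}(\mathfrak m_{\hat{\mathfrak t}}\otimes1),\qquad\mu=\mathfrak t_{n-1}.$$
By (5.2), $\mathfrak m_{\mathfrak t}\in X_\lambda\mathscr T(m,n)$. Adding $f$ upper arcs on the left turns these into the Jucys–Murphy basis elements used in [RS1]. Indeed, up to a shift of indices, the factor used there for adding a box is $u_{\beta\alpha}$. The factor for removing one is $E_1T_2^{-1}\cdots T_b^{-1}T_1^{-1}\cdots T_{a-1}^{-1}$, which equals $C_1^*u_{\alpha\beta}$ by (2.1).

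**Theorem 5.3** (Enyang [E]; see also [EG]). *The $\mathfrak m_{\mathfrak t}$ form an $R$-basis of $\Delta_n(\lambda)$. The possible values $\mu$ of $\mathfrak t_{n-1}$ can be totally ordered so that the $\mathfrak m_{\mathfrak t}$ with $\mathfrak t_{n-1}\ge\mu$ span a $\mathscr B_{n-1}$-submodule $N^{\ge\mu}$, and $\mathfrak m_{\mathfrak t}\mapsto\mathfrak m_{\hat{\mathfrak t}}$ induces an isomorphism $N^{\ge\mu}/N^{>\mu}\cong\Delta_{n-1}(\mu)$.*

Let $G_{f,\lambda}$ be the Gram matrix of this basis.

From now on we work over $K$. By Corollary 3.9(b) and the proof of Lemma 3.2, each $\mathscr B_n$ is split semisimple with simple modules $\Delta_n(\lambda)$. Write $z_\lambda=z_\lambda^*$ for the corresponding central idempotent in whichever $\mathscr B_n$ the context requires. It is zero if $\lambda$ does not occur. The filtration by the $I_j$ shows that the bimodule $\mathscr T(m,n)$ is $\bigoplus_\lambda\Delta_m(\lambda)^*\otimes\Delta_n(\lambda)$, so
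$$z_\lambda x=xz_\lambda\qquad\text{for every tangle }x.\tag{5.4}$$
Put $Y_\lambda=z_\lambda X_\lambda\in\mathscr B_{|\lambda|}$. Multiplication by $z_\lambda$ identifies $\Delta_n(\lambda)$ with $Y_\lambda\mathscr T(|\lambda|,n)$, and there $xy^*=\langle x,y\rangle Y_\lambda$. The element $Y_\lambda/[\lambda]!$ is a primitive idempotent. For adjacent $\lambda$ and $\mu$, define
$$V_{\lambda\mu}=z_\lambda u_{\lambda\mu}(Y_\mu\otimes1)\in\Delta_{|\mu|+1}(\lambda),\qquad\gamma_{\lambda/\mu}=\langle V_{\lambda\mu},V_{\lambda\mu}\rangle/[\mu]!\,.\tag{5.5}$$
Write $(\ell,\mu)\to(f,\lambda)$ when $\mu\vdash n-1-2\ell$ is adjacent to $\lambda\vdash n-2f$ and $\ell\geq0$.

**Proposition 5.6.** $\displaystyle\det G_{f,\lambda}=\prod_{(\ell,\mu)\to(f,\lambda)}\det G_{\ell,\mu}\cdot\gamma_{\lambda/\mu}^{\dim\Delta(\ell,\mu)}$.

*Proof.* With $\mu=\mathfrak t_{n-1}$, replace the basis vector $z_\lambda\mathfrak m_{\mathfrak t}$ by
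$$\mathfrak m'_{\mathfrak t}=z_\lambda\mathfrak m_{\mathfrak t}(z_\mu\otimes1)=z_\lambda u_{\lambda\mu}(z_\mu\mathfrak m_{\hat{\mathfrak t}}\otimes1).$$
By Theorem 5.3 this change of basis is unitriangular. Vectors with different $\mu$ are now orthogonal. For two with the same $\mu$,
$$\mathfrak m'_{\mathfrak s}\,\mathfrak m_{\mathfrak t}'^{\,*}=\langle\mathfrak m_{\hat{\mathfrak s}},\mathfrak m_{\hat{\mathfrak t}}\rangle\,z_\lambda u_{\lambda\mu}(Y_\mu\otimes1)u_{\lambda\mu}^*=\langle\mathfrak m_{\hat{\mathfrak s}},\mathfrak m_{\hat{\mathfrak t}}\rangle\,\gamma_{\lambda/\mu}Y_\lambda ,$$
because $Y_\mu^2=[\mu]!\,Y_\mu$. So the new Gram matrix is block diagonal, with blocks $\gamma_{\lambda/\mu}G_{\ell,\mu}$. ∎

Thus $\gamma_{\lambda/\mu}$ is the factor by which the form is rescaled on the summand $\Delta_{n-1}(\mu)$. It is the scalar of the same name in [RS1].

For $x\in\mathscr B_n$, let $\operatorname{tr}(x)\in\mathscr T(0,0)=K$ be its closure. This is a trace, and $\operatorname{tr}(C_n(x\otimes1)C_n^*)=\operatorname{tr}(x)$. Let $d_\lambda$ be the trace of a primitive idempotent of $z_\lambda\mathscr B_n$. It does not depend on $n$, since $x\mapsto\delta^{-1}C_{n+1}^*xC_{n+1}$ identifies $\mathscr B_n$ with a corner of $\mathscr B_{n+2}$ and preserves traces. After bending, the equality $\operatorname{Rad}(0,2n)=0$ says that the trace form on $\mathscr B_n$ is nondegenerate. Hence $d_\lambda\ne0$.

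**Lemma 5.7.** *If $\alpha\subset\beta$ are adjacent, then $\gamma_{\alpha/\beta}\,d_\alpha=\gamma_{\beta/\alpha}\,d_\beta$.*

*Proof.* By (5.5), $\operatorname{tr}(V_{\lambda\mu}V_{\lambda\mu}^*)=[\lambda]!\,[\mu]!\,\gamma_{\lambda/\mu}d_\lambda$. By (5.2), $V_{\alpha\beta}=C_b(V_{\beta\alpha}^*\otimes1)$, so $\operatorname{tr}(V_{\alpha\beta}V_{\alpha\beta}^*)=\operatorname{tr}(V_{\beta\alpha}V_{\beta\alpha}^*)$. ∎

The ratios $d_\mu/d_\lambda$ are known [W, LR, BB]. We derive them for completeness, by a partial fraction argument of the kind used in [N] and [AMR].

**Lemma 5.8.** *Fix $\lambda$, and let $\mu,\nu$ range over the partitions adjacent to it. Put $c_\nu=rq^{2\operatorname{ct}(p)}$ if $\nu$ adds the box $p$, and $c_\nu=r^{-1}q^{-2\operatorname{ct}(p)}$ if $\nu$ removes it. Then $d_\mu/d_\lambda$ equals*
$$e(\lambda,\mu):=\frac r{c_\mu}\Big(1+\frac{c_\mu-c_\mu^{-1}}{\omega}\Big)\prod_{\nu\ne\mu}\frac{c_\mu-c_\nu^{-1}}{c_\mu-c_\nu}.$$

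*Proof.* Let $m=|\lambda|$, $C=C_{m+1}$, $T=T_{m+1}$, $e_\nu=d_\nu/d_\lambda$ and $v_\nu=z_\lambda C(z_\nu\otimes1)\in\mathscr T(m,m+2)$. Theorem 5.3 gives $\sum_\nu v_\nu=z_\lambda C$.

The elements $v_\nu C^*$ and $v_\mu Tv_\nu^*$ are central in $z_\lambda\mathscr B_m$, so they are multiples of $z_\lambda$. Since $\operatorname{tr}(v_\nu C^*)=\operatorname{tr}((z_\lambda\otimes1)z_\nu)=d_\nu\dim S^\lambda$, we have
$$v_\nu C^*=e_\nu z_\lambda,\qquad v_\mu v_\nu^*=\delta_{\mu\nu}e_\nu z_\lambda,\qquad v_\mu Tv_\nu^*=\tau_{\mu\nu}z_\lambda$$
for some scalars $\tau_{\mu\nu}$.

The product $L_1\cdots L_n$ is the framed full twist, which slides through every tangle. It therefore acts on $\Delta_n(\nu)$ by $\prod_{p\in\nu}rq^{2\operatorname{ct}(p)}$. It follows that $v_\nu L_{m+1}=c_\nu v_\nu$ and $v_\nu L_{m+2}=c_\nu^{-1}v_\nu$. Placing the identity $L_{m+1}T=(T-\omega+\omega C^*C)L_{m+2}$ between $v_\mu$ and $v_\nu^*$ gives
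$$(c_\mu c_\nu-1)\,\tau_{\mu\nu}=\omega e_\nu(e_\mu-\delta_{\mu\nu}).$$
Also $\sum_\mu\tau_{\mu\nu}=r^{-1}e_\nu$, because $CT=r^{-1}C$. As $e_\nu\ne0$ and $c_\mu c_\nu\ne1$, these equations say that
$$\Phi(y)=\frac1{r\omega}+\frac{y^2}{1-y^2}+\sum_\mu\frac{e_\mu y}{y-c_\mu}$$
vanishes at each of the distinct points $y=c_\nu^{-1}$. Hence
$$(1-y^2)\Phi(y)=Q(y)\prod_\nu\frac{y-c_\nu^{-1}}{y-c_\nu}$$
for a polynomial $Q$ of degree at most 2.

A partition has one more addable box than removable boxes, and the two sets have the same content sum. So the number of $\nu$ is odd and $\prod_\nu c_\nu=r$. Evaluating at $y=0$ and $y=\pm1$ now gives $Q(0)=r/\omega$ and $Q(\pm1)=\mp r$. Thus $Q(y)=r\big(\omega^{-1}(1-y^2)-y\big)$, and the residue at $y=c_\mu$ yields $e_\mu=e(\lambda,\mu)$. ∎

**Theorem 5.9** (Rui–Si). *The determinants $\det G_{f,\lambda}\in R$ are given by $\det G_{0,\varnothing}=1$ and*
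$$\det G_{f,\lambda}=\prod_{(\ell,\mu)\to(f,\lambda)}\det G_{\ell,\mu}\cdot\gamma_{\lambda/\mu}^{\dim\Delta(\ell,\mu)}.$$
*If $\beta$ is $\alpha$ with a box $p$ added in row $k$, then*
$$\gamma_{\beta/\alpha}=[\beta_k]\prod_{p'}\frac{[h_{p'}-1][h_{p'}+1]}{[h_{p'}]^2},\qquad\gamma_{\alpha/\beta}=\gamma_{\beta/\alpha}\,e(\alpha,\beta),$$
*where $p'$ runs over the boxes of $\beta$ below row $k$, and $h_{p'}=\operatorname{ct}(p)-\operatorname{ct}(p')$.*

*Proof.* By Proposition 5.6 and Lemmas 5.7 and 5.8, only $\gamma_{\beta/\alpha}$ remains. It is the classical constant for Hecke algebras ([JM]; [Ma, Chapter 3]), which we recall in our normalization. The seminormal vector of the row-reading tableau in $S^\beta$ has squared norm $[\beta]!$. Interchanging $i$ and $i+1$ so as to descend in dominance multiplies the squared norm by $[h-1][h+1]/[h]^2$, where $h>0$ is the difference of their contents. The vector $V_{\beta\alpha}=z_\beta U(z_\alpha\otimes1)$ is the seminormal vector reached by applying $s_a,\dots,s_{b-1}$ in turn. These steps interchange the entry of $p$ with the entry of each $p'$. Dividing the resulting squared norm by $[\alpha]!$ gives the formula. ∎

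For example, the theorem gives
$$\det G_{1,(1)}=\frac{q^2(r^2-1)^2(r+q^3)(rq^3-1)}{r^3(q^2-1)^3}.$$
This agrees with [RS1, Proposition 5.1], and its zeros form the set $Z_3$.
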